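\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}

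\begin{document}

\title[Gap rigidity and splitting submanifolds]{Gap rigidity and splitting submanifolds of compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact submanifold of an irreducible compact Hermitian symmetric space whose tangent spaces avoid an invariant hypersurface of the Grassmann bundle is a translate of a totally geodesic $(H_3)$-subspace. This is the compact dual, in every dimension, of a theorem of Eyssidieux and Mok. It removes the second order tangency condition from a result of Ding, as he conjectured. We also show that every $(H_2)$-subspace is characterized by its tangent spaces, and we classify the compact submanifolds with splitting tangent sequence in all compact Hermitian symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Gap rigidity was first studied on quotients of bounded symmetric domains. One asks whether a compact complex submanifold which resembles a totally geodesic one closely enough has to be totally geodesic. Eyssidieux and Mok \cite{EM95} measured the resemblance by the second fundamental form. In the stronger version, gap rigidity in the Zariski topology, one only requires the tangent spaces to avoid an invariant subvariety of the Grassmann bundle. Mok \cite{Mok02} treated curves, and the general result is the following. The conditions $(H_2)$ and $(H_3)$ are recalled in Section \ref{sec:prel}.

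\begin{theorem}[Eyssidieux--Mok, {\cite[Theorem 3]{EM04}}]\label{thm:EM}
Let $\Omega$ be an irreducible bounded symmetric domain and $D\ni o$ an $m$-dimensional $(H_3)$-subdomain. Let $\ZZ_o\subset Gr(m,T_o\Omega)$ be an isotropy invariant hypersurface not containing $[T_oD]$. Then a compact $m$-dimensional complex submanifold of a torsion free quotient of $\Omega$ whose tangent spaces avoid the translates of $\ZZ_o$ is an $(H_3)$-holomorphic geodesic cycle.
\end{theorem}

Ding \cite{Ding20} posed the dual problem. Let $M=G/P$ be a compact Hermitian symmetric space with base point $o$ and a canonical K\"ahler--Einstein metric. A \emph{geodesic subspace} is a compact totally geodesic complex submanifold $X\ni o$, and its \emph{standard models} are the translates $gX$, $g\in G$. A $P$-invariant subset $\OO_o\subset Gr(m,T_oM)$ determines subsets $\OO_y\subset Gr(m,T_yM)$ for all $y\in M$. \emph{Gap rigidity holds for $(M,X)$} if $[T_oX]$ has a $P$-invariant Zariski open neighbourhood $\OO_o$ such that every compact complex submanifold $S$ with $[T_xS]\in\OO_x$ for all $x\in S$ is a standard model of $X$.

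\begin{theorem}[Ding, {\cite[Theorem 1.3, Corollary 1.5]{Ding20}}]\label{thm:Ding}
Let $M$ be irreducible of rank at least $2$.
\begin{enumerate}
\item If $M$ is of tube type, gap rigidity holds for the diagonal curve of a maximal polysphere.
\item Let $X$ be an $(H_2)$-subspace such that $[T_oX]$ lies outside some $P$-invariant hypersurface. A compact submanifold which is tangent to the second order, at each of its points, to a standard model of $X$ is itself a standard model.
\end{enumerate}
\end{theorem}

Statement (2) is weaker than gap rigidity in two ways. The tangent spaces are confined to a single orbit, and there is a condition on $2$-jets. Ding conjectured that the second restriction is unnecessary \cite[Remark 1.8]{Ding20}, and noted that for hyperquadrics this follows from a theorem of Jahnke \cite{Jah05}. Our main theorem removes both restrictions. No model $X$ is given in advance, and compactness is replaced by a finiteness condition.

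\begin{theorem}\label{thm:main}
Let $M=G/P$ be an irreducible compact Hermitian symmetric space of dimension $n$, let $0<m<n$, and let $\ZZ_o\subset Gr(m,T_oM)$ be any $P$-invariant hypersurface. Let $S$ be an $m$-dimensional complex manifold with $\dim H^0(S,T_S)<\infty$, and let $f:S\to M$ be a holomorphic immersion with $[df(T_xS)]\notin\ZZ_{f(x)}$ for all $x\in S$. Then $f(S)$ is an open subset of a standard model of an $(H_3)$-subspace. If $S$ is compact, $f$ is an isomorphism onto this standard model.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $M$ be irreducible and $X\neq M$ a geodesic subspace. Gap rigidity holds for $(M,X)$ with $\OO_o$ the complement of a hypersurface if and only if $X$ is an $(H_3)$-subspace.
\end{corollary}

The proof does not use Chow spaces or a case-by-case analysis. The logarithmic derivative of an equation of $\ZZ_o$ splits the tangent sequence of $S$, and this splitting satisfies a trace identity. As in \cite{Ding22}, a splitting lets us project vector fields from $M$ to $S$. The new point is that, because of the trace identity, the \emph{adjoint} of the projection extends every vector field on $S$ to a vector field on $M$.

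The same argument removes both the hypersurface and the second order condition from Theorem \ref{thm:Ding}(2).

\begin{theorem}\label{thm:H2}
Let $M$ be a compact Hermitian symmetric space, possibly reducible, and let $X$ be any $(H_2)$-subspace. Let $f:S\to M$ be a holomorphic immersion with $\dim H^0(S,T_S)<\infty$ such that every $df(T_xS)$ is a $G$-translate of $T_oX$. Then $f(S)$ is an open subset of a standard model of $X$. If $S$ is compact, $f$ is an isomorphism onto it.
\end{theorem}

It is natural to go on and ask for all submanifolds whose tangent sequence splits holomorphically. We call them \emph{splitting submanifolds}. The compact ones were determined by Van de Ven \cite{VdV} in $\PP^n$, and by Jahnke \cite{Jah05} in hyperquadrics, apart from curves. Ding \cite{Ding22} proved that in an irreducible compact Hermitian symmetric space they are abstractly Hermitian symmetric. Floris and H\"oring proved that in a rational homogeneous space they are rational homogeneous \cite{FH22}. In \cite{FH24} they classified the divisors and raised the problem of classifying the embeddings in general. Graphs of holomorphic maps give splitting submanifolds which are not standard models \cite{Ding22,FH24}. We show that in the Hermitian symmetric case there are no others.

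\begin{theorem}\label{thm:split}
Let $M$ be a compact Hermitian symmetric space, possibly reducible. A compact complex submanifold $S\subset M$ is splitting if and only if there are a standard model $Z\subset M$ of a geodesic subspace, a decomposition $Z\cong X\times Y$ into compact Hermitian symmetric spaces, and a holomorphic map $X\to Y$ whose graph is $S$. Here $Y$ may be a point.
\end{theorem}

In view of Corollary \ref{cor:iff} and Theorem \ref{thm:H2}, one might expect that for arbitrary Zariski open sets $\OO_o$ gap rigidity is equivalent to $(H_3)$, or to $(H_2)$. Both statements are false.

\begin{theorem}\label{thm:ex}
\begin{enumerate}
\item Gap rigidity fails for the $(H_2)$-subspace $\PP^1\times\PP^1\subset(\PP^1)^5\subset G(5,5)$ given by $(s,t)\mapsto(s,t,t,t,t)$.
\item Gap rigidity holds for $\PP^1\times\PP^2\subset G(2,3)$, which is not an $(H_2)$-subspace.
\end{enumerate}
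\end{theorem}

We do not determine all gap rigid pairs for which the excluded subvariety has codimension at least $2$.

\begin{remark}
Theorem \ref{thm:main} applies to singular varieties. Let $S'\subset M$ be a normal irreducible subvariety whose tangent spaces avoid $\ZZ$ outside a closed subset of codimension at least $2$ containing the singular locus. Vector fields on the complement of this subset extend to sections of the tangent sheaf of $S'$, so they form a finite dimensional space. Hence $S'$ is smooth and is a standard model. Some finiteness condition is needed, since any germ with a general tangent space avoids $\ZZ$.
\end{remark}

Throughout, manifolds are connected, submanifolds have positive dimension, and ``compact Hermitian symmetric space'' means one of compact type. We write $G(p,q)$ for the Grassmannian of $p$-planes in $\C^{p+q}$. Section \ref{sec:prel} contains preliminaries. Theorem \ref{thm:main} and Corollary \ref{cor:iff} are proved in Section \ref{sec:gap}. Theorems \ref{thm:H2}, \ref{thm:split} and \ref{thm:ex} are proved in Sections \ref{sec:H2}, \ref{sec:split} and \ref{sec:ex} respectively.

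\section{Preliminaries}\label{sec:prel}

\subsection{Euler fields and Hermitian symmetric spaces}
If a holomorphic vector field $A$ on a manifold $S$ vanishes at $x$, we write $D_xA\in\operatorname{End}(T_xS)$ for its linear part. Thus $[A',A](x)=D_xA(A'(x))$ for every vector field $A'$. An \emph{Euler field at $x$} is a global holomorphic vector field $E$ with $E(x)=0$ and $D_xE=\mathrm{id}$.

\begin{lemma}\label{lem:grading}
Let $\s$ be a finite dimensional Lie algebra of holomorphic vector fields on $S$ which spans $T_xS$ and contains an Euler field $E$ at $x$. Let $\s_k$ be the $k$-eigenspace of $\ad E$.
\begin{enumerate}
\item We have $\s=\bigoplus_{k\geq-1}\s_k$, and $\bigoplus_{j\geq k}\s_j$ is the space of fields in $\s$ vanishing to order at least $k+1$ at $x$.
\item If $\s$ is semisimple, then $\s=\s_{-1}\oplus\s_0\oplus\s_1$, it is generated by $\s_{\pm1}$, and its Killing form satisfies
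\begin{equation}\label{eq:killing}
B_\s(E,A)=2\tr D_xA\qquad\text{for all }A\in\s\text{ vanishing at }x.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The filtration by order of vanishing ends at $0$. On the quotient corresponding to order $k+1$, $\ad E$ acts by the scalar $k$. This gives (1).

In the semisimple case $B_\s$ puts $\s_k$ and $\s_{-k}$ in duality, so $\s_k=0$ for $k\geq2$. An element $A\in\s_0$ acts on $\s_{-1}\cong T_xS$ by $-D_xA$ and on $\s_1$ by the dual action. This gives \eqref{eq:killing} on $\s_0$, and both sides vanish on $\s_1$. The subalgebra generated by $\s_{\pm1}$ is an ideal. The complementary ideal lies in $\s_0$ and commutes with $\s_{-1}$. Its elements therefore have zero linear part, and they vanish by (1).
\end{proof}

Let $M=G/P=G_c/K$ be a compact Hermitian symmetric space, where $G=\Aut^0(M)$ and $G_c$ is the identity component of the isometry group (see \cite{Mok89}). We identify the Lie algebra of $G$ with $\g=H^0(M,T_M)$ and write $B$ for its Killing form. Let $\p_y$ and $\uu_y$ be the spaces of fields vanishing at $y$ to order at least one and at least two, respectively. For every nondegenerate invariant form on $\g$ we have $\uu_y^\perp=\p_y$.

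The Euler fields at $y$ form a coset of $\uu_y$, on which $\exp\uu_y$ acts transitively. An Euler field $E$ determines $\p_y$, and hence the point $y$. It defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ and a cocharacter $\lambda_E:\C^*\to G$ acting on $\g_k$ by $t^k$. Every subalgebra $\n\ni E$ is graded, and we write $\n_k=\n\cap\g_k$. Taking the trace of $\ad E$ on $\n$ gives
\begin{equation}\label{eq:count}
\dim\n_{-1}=\dim\n_1\qquad\text{if }E\in[\n,\n],\text{ or if }E\in\n\text{ and }\n\text{ is reductive}.
\end{equation}

There is a unique Euler field $E_o$ at $o$ with $\sqrt{-1}E_o\in\g_c$. Its grading is the Harish-Chandra decomposition, with $\g_{-1}\cong T_oM$ and $\g_0=\operatorname{Lie}K^{\C}$. The group $P=K^\C\exp\uu_o$ acts on $T_oM$ through $K^\C$. Conjugation with respect to $\g_c$ is denoted by a bar. It exchanges $\g_{-1}$ and $\g_1$, and $(v,w)=-B(v,\bar w)$ is a positive definite Hermitian form.

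\subsection{$(H_2)$- and $(H_3)$-embeddings}
Let $X$ be a geodesic subspace and $V=T_oX\subset\g_{-1}$. Then
\[\h_X=V\oplus[V,\bar V]\oplus\bar V\]
is a semisimple subalgebra, which restricts isomorphically to $H^0(X,T_X)$. The manifold $X$ is a compact Hermitian symmetric space, in particular simply connected, and
\begin{equation}\label{eq:exp}
X=\overline{\exp(V)\cdot o}.
\end{equation}
Up to the action of $G$ there are only finitely many geodesic subspaces \cite{Sat65,Iha67}.

One calls $X$ an \emph{$(H_2)$-subspace} if $E_o\in\h_X$. For irreducible $M$, one calls $X$ an \emph{$(H_3)$-subspace} if
\[\Sigma(V):=\sum_i[e_i,\bar e_i]\in\C E_o,\]
where $(e_i)$ is a unitary basis of $V$. Equivalently, $X$ is an $(H_2)$-subspace whose induced metric is Einstein \cite[\S2.1]{EM04}. For irreducible $X$ the two conditions agree. Invariance of $B$ gives
\begin{equation}\label{eq:moment}
B(\Sigma(V),A)=\sum_i(D_oA(e_i),e_i)\qquad(A\in\g_0).
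\end{equation}

\begin{lemma}\label{lem:orbit}
Let $R\subset G$ be a connected reductive algebraic subgroup whose Lie algebra $\rr$ contains an Euler field $E$ at $y$. Then $R\cdot y=\overline{\exp(\rr_{-1})\cdot y}$, and this orbit is a standard model of a geodesic subspace. If $R$ is semisimple, it is a standard model of an $(H_2)$-subspace.
\end{lemma}

\begin{proof}
The isotropy algebra $\rr_0\oplus\rr_1$ is parabolic in $\rr$. So $X=R\cdot y$ is a flag manifold with open cell $\exp(\rr_{-1})\cdot y$. Choose a maximal compact subgroup $R_c\subset R$ containing $\lambda_E(S^1)$. It is transitive on $X$. After a translation we may assume $R_c\subset G_c$ and $y=o$, and then $E=E_o$. The isometry $\lambda_E(-1)$ preserves $X$ and has differential $-\mathrm{id}$ at $o$. Hence the second fundamental form of $X$ vanishes at $o$, and by homogeneity everywhere.

If $\rr$ is semisimple, then $\h_X=\rr_{-1}\oplus[\rr_{-1},\rr_1]\oplus\rr_1$ is an ideal of $\rr$. The complementary ideal lies in $\rr_0$ and so commutes with $E$. Therefore $E\in\h_X$.
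\end{proof}

\section{Gap rigidity for $(H_3)$-subspaces}\label{sec:gap}

\subsection{Construction of a splitting from an invariant hypersurface}
In this subsection $M$ is irreducible of dimension $n$, and $\ZZ_o\subset Gr(m,T_oM)$ is a $P$-invariant hypersurface.

\begin{lemma}\label{lem:proj}
To each $[V]\notin\ZZ_o$ one can attach a projection $\pi_V:T_oM\to V$, holomorphically and $P$-equivariantly, so that
\begin{equation}\label{eq:slope}
\tr(\pi_V\circ D_oA|_V)=\frac mn\tr D_oA\qquad\text{for all }A\in\p_o.
\end{equation}
\end{lemma}

\begin{proof}
The hypersurface is the divisor of a section of some $\OO(d)$, which is unique up to a scalar. We view the section as a polynomial $F$ on $\Hom(\C^m,T_oM)$. It satisfies
\begin{equation}\label{eq:F}
F(\ell\circ\iota\circ a)=\chi(\ell)\det(a)^dF(\iota)\qquad(\ell\in K^\C,\ a\in GL_m)
\end{equation}
for some character $\chi$. Since $\g_0=\C E_o\oplus[\g_0,\g_0]$ and $F$ has degree $dm$, we get
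\begin{equation}\label{eq:dF}
dF_\iota(D_oA\circ\iota)=\frac{dm}{n}\tr(D_oA)\,F(\iota)\qquad(A\in\p_o).
\end{equation}
If $F(\iota)\neq0$, define $p_\iota:T_oM\to\C^m$ by
\[\tr(p_\iota\circ\eta)=\frac{dF_\iota(\eta)}{d\cdot F(\iota)}\qquad\text{for all }\eta\in\Hom(\C^m,T_oM).\]
By \eqref{eq:F} we have $p_{\ell\iota a}=a^{-1}p_\iota\ell^{-1}$. Differentiating \eqref{eq:F} in $a$ gives $\tr(p_\iota\iota a)=\tr a$ for every matrix $a$, so $p_\iota\iota=\mathrm{id}$. Thus $\pi_V=\iota p_\iota$ is a projection which depends only on the image $V$ of $\iota$, and it is equivariant. Finally \eqref{eq:slope} is \eqref{eq:dF}.
\end{proof}

The next lemma is one half of \cite[Proposition 1]{EM04}. We include the short proof.

\begin{lemma}\label{lem:H3}
If $X$ is an $m$-dimensional geodesic subspace with $[T_oX]\notin\ZZ_o$, then $X$ is an $(H_3)$-subspace.
\end{lemma}

\begin{proof}
Put $V=T_oX$ and $A=\Sigma(V)-\frac m{2n}E_o$. Then $D_oA$ preserves $V$. By \eqref{eq:moment}, \eqref{eq:killing} and \eqref{eq:slope},
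\[B(A,A)=\tr(D_oA|_V)-\frac mn\tr D_oA=0.\]
Since $\bar A=-A$, this says $(A,A)=0$. So $A=0$.
\end{proof}

\subsection{Extension of vector fields}
Now $M$ may be reducible. Let $f:S\to M$ be holomorphic, let $\pi:f^*T_M\to T_S$ be a holomorphic bundle map, and put $\s=H^0(S,T_S)$. Define
\[\psi:\g\to\s,\qquad\psi A=\pi(A\circ f).\]
For a splitting $\pi$, this map and its effect on Euler fields were used in \cite{Ding22}.

\begin{lemma}\label{lem:psi}
Let $x\in S$ and $y=f(x)$.
\begin{enumerate}
\item If $A\in\p_y$, then $\psi A$ vanishes at $x$ and $D_x\psi A=\pi_x\circ D_yA\circ df_x$. If $A\in\uu_y$, then $\psi A$ vanishes to order at least two at $x$.
\item Let $A\in\uu_y$, $\xi\in\s$ and $\tilde\xi\in\g$, with $\tilde\xi(y)=df(\xi(x))$. Then
\[D_x[\xi,\psi A]=\pi_x\circ D_y[\tilde\xi,A]\circ df_x.\]
\item If $\pi\circ df=\mathrm{id}$, then $\psi(\g)$ spans $T_xS$, and $\psi$ takes Euler fields at $y$ to Euler fields at $x$.
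\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate from Taylor expansions, and (3) follows from (1) and the homogeneity of $M$. For (2), take coordinates centred at $x$ and $y$, and write $A(w)=q(w,w)+O(|w|^3)$ with $q$ symmetric bilinear. Then $\psi A(z)=\pi_xq(df_xz,df_xz)+O(|z|^3)$. Both sides of (2) are the map $v\mapsto2\pi_xq(df_x\xi(x),df_xv)$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $\dim\s<\infty$ and that $\pi\circ df$ is invertible. Suppose also that there is a nondegenerate invariant symmetric bilinear form $b$ on $\g$ such that
\begin{equation}\label{eq:T}
\tr(\pi_x\circ D_yA\circ df_x)=b(E,A)
\end{equation}
whenever $x\in S$, $y=f(x)$, $A\in\p_y$, and $E$ is an Euler field at $y$. Then $f(S)$ is an open subset of a standard model of an $(H_2)$-subspace. If $S$ is compact, $f$ is an isomorphism onto this standard model.
\end{proposition}

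\begin{proof}
Apply Lemma \ref{lem:psi}(3) to the splitting $(\pi\circ df)^{-1}\pi$. It shows that $\s$ spans every tangent space of $S$ and contains an Euler field at every point.

Let $x,y,A,\xi,\tilde\xi$ be as in Lemma \ref{lem:psi}(2). We have $[E,\tilde\xi]+\tilde\xi\in\p_y=\uu_y^\perp$. So \eqref{eq:T} gives
\begin{equation}\label{eq:star}
\tr D_x[\xi,\psi A]=b(E,[\tilde\xi,A])=b([E,\tilde\xi],A)=-b(\tilde\xi,A)\qquad(A\in\uu_y).
\end{equation}

\emph{Step 1: $\s$ is semisimple.} Let $\xi$ belong to the radical of $\s$. Then $\eta=[\xi,\psi A]$ lies in $[\s,\operatorname{rad}\s]$, so $\ad\eta$ is nilpotent. The endomorphism induced by $\ad\eta$ on the quotient $T_xS$ of $\s$ is $-D_x\eta$, so $\tr D_x\eta=0$. By \eqref{eq:star}, $\tilde\xi\in\uu_y^\perp=\p_y$. This means $df(\xi(x))=0$, hence $\xi(x)=0$. As $x$ is arbitrary, $\xi=0$.

\emph{Step 2: every vector field on $S$ extends.} Put $b'=\frac12B_\s$, and define $\phi:\s\to\g$ by
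\[b(\phi\xi,A)=b'(\xi,\psi A)\qquad(\xi\in\s,\ A\in\g).\]
Let $E'$ be an Euler field at $x$, and grade $\s$ by $E'$. If $A\in\uu_y$, then $\psi A\in\s_1$. By \eqref{eq:killing},
\[\tr D_x[\xi,\psi A]=b'(E',[\xi,\psi A])=-b'(\xi,\psi A)=-b(\phi\xi,A).\]
Comparison with \eqref{eq:star} shows that $\phi\xi-\tilde\xi\in\p_y$. The map $\phi$ does not depend on $x$. Hence
\begin{equation}\label{eq:ext}
(\phi\xi)\circ f=df(\xi)\quad\text{on }S,\qquad\text{for every }\xi\in\s.
\end{equation}

From now on $x$ is fixed. For $A\in\p_y$, \eqref{eq:killing} and \eqref{eq:T} give $b(\phi E',A)=\tr D_x\psi A=b(E,A)$. Thus $\phi E'\in E+\uu_y$ is an Euler field, and we may take $E=\phi E'$. Also $\phi(\s_1)\subset\uu_y$, because $\s_1$ is orthogonal to $\psi(\p_y)\subset\s_0\oplus\s_1$.

\emph{Step 3: the extensions contain a semisimple algebra through $E$.} Let $\n$ be the set of $A\in\g$ such that $A\circ f=df(\res A)$ for some $\res A\in\s$, which is then unique. This is a subalgebra containing $E$. By \eqref{eq:ext}, $\res:\n\to\s$ is a surjective homomorphism with $\res E=E'$, so it is graded. It is injective on $\n_{-1}$, because an element of $\g_{-1}$ is determined by its value at $y$.

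Let $(e_i)$ be a basis of $\s_{-1}$ and $(e^i)$ the $b'$-dual basis of $\s_1$. Let $a_i\in\n_{-1}$ be the lift of $e_i$, and put $a^i=\phi e^i\in\n_1$. The form $b'(e^i,\cdot)$ sends a field on $S$ to the $i$-th coordinate of its value at $x$. For $A\in\g_0$, the value of $\psi[a_i,A]$ at $x$ is $\pi_xD_yA\,df_x(e_i(x))$. Therefore
\[b\Big(\sum_i[a^i,a_i],A\Big)=\sum_ib'(e^i,\psi[a_i,A])=\tr(\pi_x\circ D_yA\circ df_x)=b(E,A).\]
So $E=\sum_i[a^i,a_i]$. By \eqref{eq:count}, $\dim\n_1=\dim\n_{-1}=\dim\s_1$. Hence $\res$ is injective on $\n_1$ as well.

The ideal $\cc=\ker(\res)$ is thus contained in $\n_0$, and so it commutes with $\n_{\pm1}$. Put $\h=\n_{-1}\oplus[\n_{-1},\n_1]\oplus\n_1$. By Lemma \ref{lem:grading}, $\h$ maps onto $\s$, and the kernel $\h\cap\cc$ is central in $\h$. So $\h$ is reductive. Since $E\in\h$, we have $\h=[\h,\h]$. Hence $\h$ is semisimple.

\emph{Step 4: conclusion.} Let $H\subset G$ be the connected subgroup with Lie algebra $\h$. By Lemma \ref{lem:orbit}, $X=H\cdot y$ is a standard model of an $(H_2)$-subspace, of dimension $\dim\n_{-1}=\dim S$. The map $f$ intertwines the local flows of $\s$ with flows of $\h$, so it sends a neighbourhood of $x$ into $X$. By the identity theorem $f(S)\subset X$, and $f:S\to X$ is a local biholomorphism. If $S$ is compact, $f$ is a covering of the simply connected manifold $X$, hence an isomorphism.
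\end{proof}

\subsection{Proof of gap rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By equivariance, Lemma \ref{lem:proj} defines a holomorphic family of projections $T_yM\to V$, for all $y\in M$ and $[V]\notin\ZZ_y$. Taking $V=df(T_xS)$ we obtain $\pi:f^*T_M\to T_S$ with $\pi\circ df=\mathrm{id}$. By \eqref{eq:slope} and \eqref{eq:killing}, condition \eqref{eq:T} holds with $b=\frac m{2n}B$.

Proposition \ref{prop:key} shows that $f(S)$ is open in a standard model $gX$ of a geodesic subspace, and that $f$ is an isomorphism onto $gX$ if $S$ is compact. All tangent spaces of $gX$ are $G$-translates of $T_oX$, so $[T_oX]\notin\ZZ_o$. By Lemma \ref{lem:H3}, $X$ is an $(H_3)$-subspace.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Necessity is Lemma \ref{lem:H3}. Conversely, let $X=X_0,X_1,\dots,X_k$ represent the $G$-classes of $(H_3)$-subspaces of dimension $m=\dim X$, and put $V_j=T_oX_j$. By \eqref{eq:exp}, the $V_j$ lie in distinct $K^\C$-orbits.

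Let $K'$ be the derived group of $K^\C$. It has the same orbits as $K^\C$ on $Gr(m,T_oM)$. By \eqref{eq:moment} and $(H_3)$, the Pl\"ucker vector of $V_j$ is a critical point of the norm on its $K'$-orbit. By the Kempf--Ness theorem \cite{KN79} this orbit is closed. So the $[V_j]$ are polystable, and they have distinct images in the projective quotient $Gr(m,T_oM)/\!/K'$.

Hence there is a $K'$-invariant section of some $\OO(d)$, $d>0$, which vanishes at $[V_1],\dots,[V_k]$ but not at $[V_0]$. Its zero set $\ZZ_o$ is a $P$-invariant hypersurface. By Theorem \ref{thm:main}, a compact submanifold avoiding it is a standard model of some $X_j$, and necessarily $j=0$.
\end{proof}

The theorem also identifies the equality case of a Chern number inequality.

\begin{corollary}
Let $M$ be irreducible of dimension $n$, with ample class $h$. Let $S\subset M$ be a compact submanifold of dimension $m<n$, at least one of whose tangent spaces lies outside some invariant hypersurface. Then
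\[n\int_Sc_1(S)\,h^{m-1}\leq m\int_Sc_1(M)\,h^{m-1}.\]
Equality holds if and only if $S$ is a standard model of an $(H_3)$-subspace.
\end{corollary}

\begin{proof}
Replacing $F$ by a power, we may assume that $n$ divides $d$. By \eqref{eq:F} and \eqref{eq:dF}, $F$ defines a nonzero section of $K_S^{d}\otimes K_M^{-dm/n}|_S$. It vanishes exactly where $[T_xS]\in\ZZ_x$. This gives the inequality, with equality exactly when there is no such point. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:iff}.
\end{proof}

\begin{remark}
Let $M=M_1\times\dots\times M_k$ with irreducible factors, and suppose that the equation $F$ of $\ZZ_o$ has nonzero weight for the dilations of each $T_oM_j$. The proof of Lemma \ref{lem:proj} then gives \eqref{eq:T} with $b=\sum c_jB_j$, where $B_j$ is the Killing form of the $j$-th factor and $c_j\neq0$. So a compact submanifold avoiding $\ZZ$ is a standard model of an $(H_2)$-subspace. The condition on the weights cannot be dropped: all graphs of maps $\PP^1\to\PP^1$ avoid the vertical direction in $\PP^1\times\PP^1$.
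\end{remark}

\section{First order rigidity of $(H_2)$-subspaces}\label{sec:H2}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
Put $V=T_oX$ and $\h=\h_X$. Define $\pi_V:\g_{-1}\to V$ by
\[B_\h(\pi_Vw,\eta)=B(w,\eta)\qquad(w\in\g_{-1},\ \eta\in\bar V).\]
Both $B$ and $B_\h$ pair $V$ with $\bar V$ nondegenerately, so $\pi_V|_V$ is invertible.

We first show that $\pi_V$ commutes with the stabilizer $J$ of $V$ in $K^\C$. Let $\n\supset\h$ be the algebra of fields in $\g$ tangent to $X$. Then $\n_{-1}=V$, and $E_o\in\h=[\h,\h]$ by $(H_2)$. So \eqref{eq:count} gives $\n_1=\bar V$. By \eqref{eq:exp}, $J$ preserves $X$. It therefore preserves $\n$, $\n_1$, $\h$ and the two Killing forms, which proves the claim. Consequently $\pi_{\ell V}=\ell\pi_V\ell^{-1}$ is a well defined holomorphic equivariant family on the orbit $P\cdot[V]$.

Next let $A\in\g_0$, and define $A'\in\h_0$ by $B_\h(A',\cdot)=B(A,\cdot)$ on $\h$. For $v\in V$ and $\eta\in\bar V$,
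\[B_\h(\pi_V[v,A],\eta)=B(A,[\eta,v])=B_\h(A',[\eta,v])=B_\h([v,A'],\eta).\]
Thus $\pi_V\circ D_oA|_V=D_oA'|_V$. Since $E_o\in\h$, formula \eqref{eq:killing} for $\h$ gives
\[\tr(\pi_V\circ D_oA|_V)=\tfrac12B_\h(E_o,A')=\tfrac12B(E_o,A).\]
Both ends vanish for $A\in\uu_o$.

Pulling the family back to $S$, we obtain $\pi:f^*T_M\to T_S$ satisfying the hypotheses of Proposition \ref{prop:key} with $b=\frac12B$. So $f(S)$ is open in a standard model $X'$ of a geodesic subspace, and $f$ is an isomorphism onto $X'$ if $S$ is compact.

After a translation we may assume $o\in X'$ and $T_oX'=V$. By \eqref{eq:exp}, $X'=\overline{\exp(V')\cdot o}$, where $V'$ is a subspace of the $(-1)$-eigenspace of some Euler field at $o$. Choose $u\in\exp\uu_o$ taking this Euler field to $E_o$. As $u$ acts trivially on $T_oM$, it takes $V'$ to $V$. Hence $uX'=X$.
\end{proof}

\begin{remark}
The equalities $\n_{\pm1}=\h_{\pm1}$ show that $\n$ normalizes $\h$. Conversely, the centralizer of $\h$ commutes with $E_o$ and is therefore tangent to $X$. So $\n$ is the normalizer of $\h$, and the stabilizer of $X$ in $G$ is reductive. The orbit $G\cdot[X]$ in the Chow space is therefore affine for every $(H_2)$-subspace. This is \cite[Theorem 1.4]{Ding20} without the hypothesis on a hypersurface.
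\end{remark}

\section{Submanifolds with splitting tangent sequence}\label{sec:split}

Without a trace identity, the adjoint of $\psi$ need not extend vector fields. We will replace it by a point of the closed orbit in its orbit closure. For related uses of Luna's theorem to produce reductive subgroups, see \cite{OS10}. We need two facts about a finite dimensional representation $W$ of a complex reductive group $\Gamma$.
\begin{enumerate}
\item[(a)] For $w\in W$, the closure $\overline{\Gamma w}$ contains a unique closed orbit $O$. The stabilizers of its points are reductive, and there is an equivariant morphism $r:\overline{\Gamma w}\to O$. Indeed, by the slice theorem the fibre of $W\to W/\!/\Gamma$ through $w$ is a homogeneous fibre bundle over $O$; see \cite{Luna} and \cite[\S6]{PV}.
\item[(b)] Let $\lambda$ be a cocharacter of $\Gamma$. If $w'=\lim_{t\to0}\lambda(t)w$ exists and lies in $\Gamma w$, then $w'=uw$ for some $u$ in the unipotent radical of the parabolic subgroup defined by $\lambda$ \cite[Theorem 3.3]{BMRT}.
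\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:split}]
A totally geodesic complex submanifold of a K\"ahler manifold is splitting, since the orthogonal complement of its tangent bundle is parallel. A graph is splitting in $X\times Y$, because it is a retract. Composing the two splittings proves sufficiency.

Conversely, let $f:S\to M$ be the inclusion, and let $\pi$ satisfy $\pi\circ df=\mathrm{id}$. Define $\psi:\g\to\s$ as before.

\emph{Step 1: $S$ is Hermitian symmetric.} This is the argument of \cite{Ding22}. By Lemma \ref{lem:psi}(3), $S$ is homogeneous and has an Euler field at each point. By the Borel--Remmert theorem \cite{BR62}, $S$ is the product of an abelian variety and a flag manifold. Every vector field has constant component along the abelian factor, so the existence of an Euler field forces this factor to be a point. Hence $\s$ is semisimple. By Lemma \ref{lem:grading} the isotropy algebra has abelian nilradical, so $S$ is a compact Hermitian symmetric space. Put $G'=\Aut^0(S)$ and $\Gamma=G'\times G=\Aut^0(S\times M)$.

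\emph{Step 2: the graph of $f$ lies in one compact orbit of a reductive group.} Let $\phi\in W=\Hom(\s,\g)$ be the adjoint of $\psi$ for the Killing forms. Let $E'$ and $E$ be Euler fields at $x$ and $y=f(x)$, and put $\lambda=(\lambda_{E'},\lambda_E)$. By Lemma \ref{lem:psi}(1), $\psi$ preserves the filtrations by order of vanishing. Taking orthogonal complements, so does $\phi$:
\[\phi(\s_1)\subset\g_1,\qquad\phi(\s_0)\subset\g_0\oplus\g_1.\]
This means that
\begin{equation}\label{eq:limit}
\lim_{t\to0}\lambda(t)\cdot\phi=\lim_{t\to0}\lambda_E(t)\circ\phi\circ\lambda_{E'}(t)^{-1}\quad\text{exists.}
\end{equation}

Apply (a) to $\phi$. Put $\phi_0=r(\phi)$, and let $R$ be the identity component of the stabilizer of $\phi_0$ in $\Gamma$. By \eqref{eq:limit} and the equivariance of $r$, the limit of $\lambda(t)\phi_0$ exists in $\Gamma\phi_0$. By (b) it equals $u\phi_0$, where $u$ lies in the unipotent radical of the isotropy group of $(x,y)$. The limit is fixed by $\lambda$, so $u^{-1}\lambda u$ fixes $\phi_0$. Thus, for every $x\in S$, the Lie algebra $\rr$ of $R$ contains an Euler field of $S\times M$ at $(x,f(x))$.

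Each Euler field in $\rr$ is $R$-conjugate into a fixed Cartan subalgebra of $\rr$. Only finitely many elements of this Cartan subalgebra have all their eigenvalues on $\s\oplus\g$ in $\{0,\pm1\}$. So the points of $S\times M$ at which $\rr$ contains an Euler field form finitely many $R$-orbits. These orbits are compact by Lemma \ref{lem:orbit}. Since the graph of $f$ is connected, it lies in one of them, say $\widetilde Z$.

\emph{Step 3: the structure of $\rr$.} The projection $\widetilde Z\to S$ is onto. So the image of $\rr$ in $\s$ is a reductive subalgebra which contains an Euler field at $x$ and spans $T_xS$. It contains $\s_{-1}$, hence $\s_1$ by \eqref{eq:count}, and hence it equals $\s$. The kernel $\cc=\rr\cap\g$ has a complementary ideal in $\rr$. Therefore
\begin{equation}\label{eq:r}
\rr=\{(\xi,\rho\xi):\xi\in\s\}\oplus\cc
\end{equation}
for a homomorphism $\rho:\s\to\g$ whose image commutes with $\cc$.

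\emph{Step 4: $\rho$ is injective.} Let $p$ be a homogeneous $G$-invariant polynomial on $\g$, of degree $d>0$. Consider the space of forms $q$ of degree $d$ on $\s$ such that $\lambda_{E'}(t)q$ has a limit as $t\to0$ for every Euler field $E'$ of $S$. By \eqref{eq:limit} it contains $p\circ\phi$. It is a $G'$-module on which $\lambda_{E'}$ has nonnegative weights. The sum of the weights is zero, because $G'$ is semisimple, so $E'$ acts trivially. The ideal generated by $E'$ is $\s$, so the module is trivial. It follows that $p\circ(\gamma\phi)=p\circ\phi$ for all $\gamma\in\Gamma$, and by continuity
\begin{equation}\label{eq:p}
p\circ\phi_0=p\circ\phi.
\end{equation}

Let $\mathfrak a=\ker\rho$. As $\phi_0$ is $\rr$-invariant, $\phi_0[\xi,\eta]=[\rho\xi,\phi_0\eta]$ for all $\xi,\eta\in\s$. So $\phi_0$ vanishes on $[\mathfrak a,\mathfrak a]=\mathfrak a$. By \eqref{eq:p}, $\phi(\mathfrak a)$ consists of nilpotent elements.

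Fix $x\in S$ and an Euler field $E$ at $y=f(x)$. Then $E'=\psi E$ is an Euler field at $x$. Let $E'_{\mathfrak a}\in\s_0$ be its component in the ideal $\mathfrak a$. The field $\phi E'_{\mathfrak a}\in\p_y$ is nilpotent, so its linear part at $y$ has trace zero. By \eqref{eq:killing},
\[0=B(E,\phi E'_{\mathfrak a})=B_\s(E',E'_{\mathfrak a})=B_\s(E'_{\mathfrak a},E'_{\mathfrak a})=2\dim(\mathfrak a\cap\s_{-1}).\]
So every field in $\mathfrak a$ vanishes at $x$. As $x$ is arbitrary, $\mathfrak a=0$.

\emph{Step 5: conclusion.} The algebra $\rho(\s)\cong\s$ is semisimple and commutes with $\cc$, so $\rho(\s)\cap\cc=0$. Hence the projection $\rr\to\g$ is injective. It takes an Euler field at $(x,f(x))$ to an Euler field at $f(x)$, and so it respects the gradings. By Lemma \ref{lem:orbit}, the image $Z$ of $\widetilde Z$ in $M$ is a standard model of a geodesic subspace, and $\dim Z=\dim\rr_{-1}=\dim\widetilde Z$. The equivariant map $\widetilde Z\to Z$ is therefore a covering, hence an isomorphism.

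The two ideals in \eqref{eq:r} decompose the flag manifold $\widetilde Z$ as a product $X\times Y$. The projection $\widetilde Z\to S$ is constant along $Y$. On $X$ it is an equivariant map between manifolds of dimension $\dim\s_{-1}$, hence an isomorphism. The graph of $f$ is a section of this projection, and its image in $Z\cong X\times Y$ is $S$. So $S$ is the graph of a holomorphic map $X\to Y$.
\end{proof}

\begin{remark}
The standard models in $\PP^n$ are linear spaces. Those in a hyperquadric are linear spaces and smooth linear sections, and the only reducible one is the quadric surface. So Theorem \ref{thm:split} contains the theorems of Van de Ven and Jahnke. It also shows that a splitting curve in a hyperquadric is a line, a smooth plane section, or one of the curves of bidegree $(1,a)$ on a smooth quadric surface which appear as examples in \cite{Ding22,FH24}.
\end{remark}

\section{Excluded subvarieties of higher codimension}\label{sec:ex}

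In this section we prove Theorem \ref{thm:ex}.

\subsection{When $M=G(5,5)$}
Here $T_oM$ is the space of $5\times5$ matrices, on which $K^\C$ acts by left and right multiplication, and $V=T_oX=\{\diag(s,t,t,t,t)\}$. The algebra $\h_X$ contains the diagonal $\mathfrak{sl}_2$ of the polysphere, which contains $E_o$. So $X$ is an $(H_2)$-subspace.

Let $\mathcal B_o\subset Gr(2,T_oM)$ be the closed set of planes on which the binary quintic $\det$ is zero or has no simple root.

\emph{Every $P$-invariant open set containing $[V]$ contains the complement of $\mathcal B_o$.} A plane outside $\mathcal B_o$ is equivalent to $\langle I,C\rangle$, where $C$ has a simple eigenvalue. After subtracting a multiple of $I$ and conjugating, we have $C=\diag(0,C')$ with $C'$ invertible. Multiply on the left by $\diag(1,\varepsilon I_4)$ and let $\varepsilon\to0$. The limit is $\langle\diag(1,0),\diag(0,C')\rangle$, which is equivalent to $V$. This proves the claim.

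\emph{The set $\mathcal B_o$ has codimension at least $3$.} Consider an irreducible component of its preimage in the space of bases $(A,C)$. The component is stable under change of basis. So at its general point $A$ has the maximal rank occurring in $\langle A,C\rangle$.
\begin{itemize}
\item If this rank is $5$, then $A^{-1}C$ has at most two distinct eigenvalues. Such matrices form a set of dimension at most $2+20$, that is, of codimension at least $3$.
\item If the rank is $4$, which is one condition on $A$, then $\det(sA+tC)\equiv0$. Normalize $A=\diag(0,I_4)$. The coefficients of $s^4t$ and $s^3t^2$ give two further independent conditions, $c_{11}=0$ and $\sum_{j>1}c_{1j}c_{j1}=0$.
\item If the rank is at most $3$, the codimension is at least $4$.
\end{itemize}

Now let $\sigma\in H^0(M,\OO(1))^{\oplus23}$. Since $\OO(1)$ is very ample, the $1$-jet of $\sigma$ at a point $x$ can be prescribed arbitrarily. The condition $\sigma(x)=0$ has codimension $23$. The further condition that $d\sigma_x$ is not onto, or has its kernel in $\mathcal B_x$, has codimension at least $3$. Since $26>25=\dim M$, a general $\sigma$ defines a smooth connected surface $S$ whose tangent planes all avoid $\mathcal B$. These planes lie in every invariant open neighbourhood of $[V]$. But $K_S=\OO(13)|_S$ is ample, so $S$ is not a standard model of $X$. This proves Theorem \ref{thm:ex}(1).

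\subsection{When $M=G(2,3)$}
Let $U$ and $Q$ be the tautological sub- and quotient bundles, so that $T_M=\Hom(U,Q)$. The subspace $X$ consists of the planes $\ell_1\oplus\ell_2$, with lines $\ell_1\subset\C^2$ and $\ell_2\subset\C^3$ in a decomposition $\C^5=\C^2\oplus\C^3$. It is not an $(H_2)$-subspace, because $E_o\in\mathfrak{sl}_5$ has nonzero trace on $\C^2$, while $\h_X=\mathfrak{sl}_2\oplus\mathfrak{sl}_3$.

A $3$-dimensional subspace $V\subset\Hom(U_o,Q_o)$ with basis $v_1,v_2,v_3$ defines a binary cubic
\[\delta_V(u)=v_1(u)\wedge v_2(u)\wedge v_3(u),\qquad u\in U_o.\]
Let $\OO_o$ be the $P$-invariant Zariski open set of those $V$ for which $\delta_V$ is neither zero nor a cube. For $V=T_oX$ the cubic is $u_1u_2^2$, so $[T_oX]\in\OO_o$.

Let $S$ be a compact threefold with all tangent spaces in $\OO$. Write $k=c_1(K_S)$, $h=c_1(U^*)=c_1(Q)$ and $c_2=c_2(U^*)$, all restricted to $S$.

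\emph{A Chern class relation.} The cubics form a section $\delta$ of $S^3U^*\otimes K_S\otimes\det Q$. On the bundle $\PP(U)\to S$ of lines $\ell\subset U$, the image of $\delta$ in
\[\big(S^3U^*/(\ell^\perp)^3\big)\otimes K_S\otimes\det Q\]
vanishes nowhere. With $a=c_1(\ell^*)$ and $a'=c_1(\ell^\perp)$, the vanishing of the top Chern class reads
\[(k+h+3a)(k+2h+a)(k+2h+a')=0.\]
Since $a+a'=h$ and $aa'=c_2$, integration over the fibres gives
\begin{equation}\label{eq:chern}
(k+2h)(k+3h)+c_2=0\quad\text{in }H^4(S,\mathbb Q).
\end{equation}

\emph{Positivity of $c_2$.} Fix $x\in S$. For $\eta\in Q_x^*$ consider the map $T_xS\to U_x^*$, $v\mapsto\eta\circ v$. Suppose that all these maps have rank at most one. They form a linear space, so they have a common kernel of codimension one, or their images lie in a common line. The first case is impossible, as the intersection of the kernels is zero. In the second case all $v\in T_xS$ kill a fixed line of $U_x$, so $\delta_x$ is zero or a cube, which is excluded.

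Hence one of the maps is onto. The corresponding section $\eta\in(\C^5)^*$ of $U^*|_S$ vanishes transversally at $x$. So a general section of the globally generated bundle $U^*|_S$ vanishes on a nonempty curve, and $c_2h>0$.

\emph{Adjunction.} By \eqref{eq:chern} we have $(k+2h)(k+3h)h<0$, so $k+2h$ is not nef. A smooth threefold with a very ample class $h$ such that $k+2h$ is not nef is $(\PP^3,\OO(1))$, a quadric with its hyperplane class, or a scroll over a smooth curve $C$ \cite[\S7.2]{BS95}. In the first two cases $(k+2h)(k+3h)h$ equals $2$ and $0$ respectively. So $S$ is a scroll, whose fibres are planes in $M$.

On a fibre $k+3h=0$, and so $c_2=0$ by \eqref{eq:chern}. The planes in $G(2,3)$ are of two kinds, $\{U:W_1\subset U\subset W_4\}$ and $\{U:U\subset W_3\}$, where $\dim W_i=i$. On them $c_2$ equals $0$ and $1$ respectively. Thus the fibres are of the first kind, and we obtain subbundles $W_1\subset W_4$ of the trivial bundle $C\times\C^5$.

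\emph{Identification of the scroll.} Let $t$ be a local coordinate on $C$, let $\alpha(t)$ generate $W_1$, and let $\beta(t)$ be a linear form with kernel $W_4$. Take coordinates $u_1,u_2$ on $U$ with respect to a basis whose first vector is $\alpha$. Vectors tangent to the fibre kill $\alpha$ and take values in $W_4/U$. So, up to a nonzero factor,
\[\delta=u_2^2\,\big(\beta(\alpha')u_1+cu_2\big)\]
for some $c$, where $\alpha'=d\alpha/dt$. Hence $\beta(\alpha')=-\beta'(\alpha)$ vanishes nowhere.

It follows that $T_C\cong W_1^*\otimes(\C^5/W_4)$, and that neither $W_1$ nor $W_4$ is constant. Both line bundles on the right therefore have positive degree. So $C=\PP^1$ and both degrees are $1$. We may write $\alpha=\alpha_0+t\alpha_1$ and $\beta=\beta_0+t\beta_1$. Then
\[\beta_0(\alpha_0)=\beta_1(\alpha_1)=0,\qquad\beta_0(\alpha_1)=-\beta_1(\alpha_0)\neq0.\]
With $N=\ker\beta_0\cap\ker\beta_1$ we get $\C^5=\langle\alpha_0,\alpha_1\rangle\oplus N$ and $W_4=W_1\oplus N$. Thus $S$ consists of the planes $\ell_1\oplus\ell_2$ with $\ell_1\subset\langle\alpha_0,\alpha_1\rangle$ and $\ell_2\subset N$. It is a standard model of $X$, and Theorem \ref{thm:ex}(2) is proved.

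\begin{thebibliography}{BMRT13}

\bibitem[BMRT13]{BMRT} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013); arXiv:0904.4853.

\bibitem[BS95]{BS95} M. C. Beltrametti and A. J. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[BR62]{BR62} A. Borel and R. Remmert, \emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}, Math. Ann. 145 (1962), 429--439.

\bibitem[Din20]{Ding20} C. Ding, \emph{On gap rigidity problems for compact Hermitian symmetric spaces}, arXiv:2012.08926.

\bibitem[Din22]{Ding22} C. Ding, \emph{Splitting submanifolds in rational homogeneous spaces of Picard number one}, Math. Z. 301 (2022); arXiv:2012.14741.

\bibitem[EM95]{EM95} P. Eyssidieux and N. Mok, \emph{Characterization of certain holomorphic geodesic cycles on Hermitian locally symmetric manifolds of the noncompact type}, in: Modern methods in complex analysis, Ann. of Math. Stud. 137, Princeton, 1995.

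\bibitem[EM04]{EM04} P. Eyssidieux and N. Mok, \emph{On the validity or failure of gap rigidity for certain pairs of bounded symmetric domains}, Asian J. Math. 8 (2004), 773--794.

\bibitem[FH22]{FH22} E. Floris and A. H\"oring, \emph{Normal split submanifolds of rational homogeneous spaces}, arXiv:2210.13071.

\bibitem[FH24]{FH24} E. Floris and A. H\"oring, \emph{Normal split divisors in rational homogeneous spaces}, arXiv:2412.15953.

\bibitem[Iha67]{Iha67} S. Ihara, \emph{Holomorphic imbeddings of symmetric domains}, J. Math. Soc. Japan 19 (1967), 261--302.

\bibitem[Jah05]{Jah05} P. Jahnke, \emph{Submanifolds with splitting tangent sequence}, Math. Z. 251 (2005), 491--507.

\bibitem[KN79]{KN79} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Lun73]{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

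\bibitem[Mok89]{Mok89} N. Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}, World Scientific, 1989.

\bibitem[Mok02]{Mok02} N. Mok, \emph{Characterization of certain holomorphic geodesic cycles on quotients of bounded symmetric domains in terms of tangent subspaces}, Compositio Math. 132 (2002), 289--309.

\bibitem[O'S10]{OS10} P. O'Sullivan, \emph{The generalised Jacobson--Morosov theorem}, Mem. Amer. Math. Soc. 207 (2010).

\bibitem[PV94]{PV} V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, in: Algebraic geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Sat65]{Sat65} I. Satake, \emph{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965), 425--461.

\bibitem[VdV59]{VdV} A. Van de Ven, \emph{A property of algebraic varieties in complex projective spaces}, Colloque de g\'eom\'etrie diff\'erentielle globale (Bruxelles, 1958), Centre Belge Rech. Math., 1959.

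\end{thebibliography}
\end{document}
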